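\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}

\title{Chow--K\"unneth decompositions and the motivic Lefschetz conjecture for varieties with Chow groups of niveau two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $d$ over a field $k$, and let $\Omega$ be a universal domain over $k$. We prove that $X$ has a self-dual Murre decomposition if $\CH_l(X_\Omega)$ is supported in dimension $l+2$ whenever $2l+2<d$. This applies to every threefold or fourfold whose zero-cycles are supported on a surface, with no fibration required. The decomposition satisfies the motivic Lefschetz conjecture if and only if, in the same range, $\CH_l(X_\Omega)$ is supported on a generic linear section of dimension $2l+2$. We also extend Vial's theorem on fibrations with $\CH_0$-trivial general fibre to complex fivefolds with $h^{3,1}=h^{2,0}$, and we treat some non-flat fibrations of arbitrary dimension.
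\end{abstract}

\section*{Introduction}

All Chow groups below have rational coefficients. Fix a field $k$, an algebraically closed extension $\Omega$ of infinite transcendence degree, and a smooth closed subvariety $X\subset\mathbf P^N_k$ of pure dimension $d>0$. Write $L$ for intersection with the hyperplane class. Two of Grothendieck's standard conjectures ask for correspondences inducing the K\"unneth projectors of $X$ and the inverses of the hard Lefschetz isomorphisms. Both have refinements modulo rational equivalence. The first refinement is due to Murre \cite{Murre1}.\medskip

(A) The diagonal of $X$ is a sum of orthogonal idempotents $p_0,\dots,p_{2d}\in\CH_d(X\times X)$ lifting the projectors onto the groups $H_i(X)$. This is called a \emph{Chow--K\"unneth decomposition}.

(B) The action of $p_i$ on $\CH_l(X)$ is zero unless $2l\le i\le d+l$.

(C) The filtration $F^\nu\CH_l(X)=\bigcap_{2l\le i<2l+\nu}\ker p_i$ is the same for all such decompositions.

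(D) The group $F^1\CH_l(X)$ consists exactly of the homologically trivial cycles.\medskip

A \emph{Murre decomposition} is one for which (B) and (D) hold. It is \emph{self-dual} if ${}^tp_i=p_{2d-i}$ for all $i$. We say that a decomposition satisfies the \emph{motivic Lefschetz conjecture} if
\[
\lambda_i:=p_i\circ L^{d-i}\circ p_{2d-i}:\ (X,p_{2d-i})(i-d)\longrightarrow (X,p_i)
\]
is an isomorphism of Chow motives for all $i<d$. This implies the Lefschetz standard conjecture for $X$.

Vial \cite[Theorem 1]{V} obtained a self-dual Murre decomposition, together with the motivic Lefschetz conjecture, when $d\le4$ and $X$ has a dominant morphism to a smooth projective variety of dimension at most $2$ whose general fibre over $\Omega$ has $\CH_0=\mathbf Q$. Our first result removes the fibration. Call a linear section of $X_\Omega$ \emph{generic} if the coefficients of its equations are algebraically independent over $k$. Every dense open set of linear sections contains a generic one.

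\begin{mainthm}\label{T1}
Suppose that $d=3$ or $4$ and that $\CH_0(X_\Omega)$ is supported on a surface. Then $X$ has a self-dual Murre decomposition, defined over $k$. This decomposition satisfies the motivic Lefschetz conjecture if and only if $\CH_0(X_\Omega)$ is supported on a generic two-dimensional linear section.
\end{mainthm}

The last condition holds in Vial's situation. It also holds when the fibration is only a rational map, so for instance whenever the maximal rationally connected quotient of a complex $X$ has dimension at most $2$; see Proposition \ref{star0}.

Theorem \ref{T1} is a case of a criterion valid in every dimension. Following Laterveer \cite{Lat}, the group $\CH_l(X)$ has \emph{niveau} $\le r$ if $\CH_l(X_\Omega)$ is supported on a closed subset of dimension at most $l+r$. Following \cite[\S6]{V}, a Chow--K\"unneth decomposition is \emph{special} if each $(X,p_{2i})$ is a direct summand of $\h(S)(i-1)$ for some surface $S$, and each $(X,p_{2i+1})$ is a direct summand of $\h_1(C)(i)$ for some curve $C$. For $2l+2<d$, consider the following condition.
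\begin{itemize}
\item[$(\star_l)$] The group $\CH_l(X_\Omega)$ is supported on $H\cup Z_\Omega$, where $H$ is a generic linear section of dimension $2l+2$ and $Z\subset X$ is closed of dimension at most $l+1$.
\end{itemize}

\begin{mainthm}\label{T2}
\emph{(a)} The variety $X$ has a special Chow--K\"unneth decomposition if and only if $\CH_l(X)$ has niveau $\le2$ whenever $2l+2<d$. In that case it has a special self-dual Murre decomposition.

\emph{(b)} The following are equivalent, and the decomposition in \emph{(1)} can then be taken self-dual.
\begin{itemize}
\item[\emph{(1)}] Some special Chow--K\"unneth decomposition of $X$ satisfies the motivic Lefschetz conjecture.
\item[\emph{(2)}] The map $L^{d-2l-2}:\CH^{l+2}(X_\Omega)\to\CH_l(X_\Omega)$ is surjective whenever $2l+2<d$.
\item[\emph{(3)}] Condition $(\star_l)$ holds whenever $2l+2<d$.
\end{itemize}
\end{mainthm}

Some of these conditions on Chow groups can be traded for conditions on cohomology. We say that a quotient of $H^i(X)$ is \emph{generated by curves} if it is spanned by images of the cohomology of curves under correspondences. For even $i$, this means that it is spanned by classes of cycles on $X_{\bar k}$.

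\begin{mainthm}\label{T3}
Let $a\ge0$ with $2a+2\le d$. Suppose that $(\star_l)$ holds for $l<a$, and that $H^i(X)/LH^{i-2}(X)$ is generated by curves for $2a+2\le i<d$. Then $X$ has a self-dual Chow--K\"unneth decomposition satisfying the motivic Lefschetz conjecture. If $d\le2a+3$, it is a Murre decomposition.
\end{mainthm}

For $a=1$ the cohomological condition is empty in dimension $4$. For a complex fivefold it follows from the equality $h^{3,1}(X)=h^{2,0}(X)$, so Vial's theorem holds in full for such fivefolds (Corollary \ref{five}). Removing that equality would prove the K\"unneth standard conjecture for all complex threefolds (Remark \ref{sharp}).

Let us compare these statements with earlier work. Over $\mathbf C$, and in the range $2l+2<d$, Vial \cite[Theorem 7.1]{Vfib} deduces the Lefschetz standard conjecture from niveau $\le2$, but needs niveau $\le1$ for a Murre decomposition. In \cite{Vab} he constructs Chow--K\"unneth decompositions when the same Chow groups are generated by products of curves, whose motives are finite-dimensional in the sense of Kimura. We use no finite-dimensionality for surfaces. Flat fibrations over a surface whose fibres have trivial Chow groups below the middle dimension are treated in \cite[Theorem 2.1]{Vquad} and \cite{Vfib}; Proposition \ref{fib} removes flatness. The case $a=0$ of Theorem \ref{T3} goes back to Saito \cite{Saito} and Vial \cite{Vproj}. Laterveer \cite{LatW,LatH} proves statements of the types (2) and (3) under hypotheses such as finite-dimensionality and the standard conjectures. Part (b) goes in the opposite direction, and produces the inverse Lefschetz correspondences in any characteristic.

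Two points remain open. First, the Bloch--Beilinson conjectures predict that the conditions in (a) and (b) are equivalent; see \cite[Remark 1.10]{V} for zero-cycles. We do not prove this. Second, we prove (C) only among special decompositions. We show that its full form is equivalent to the absence of non-zero summands of $\h(X)$ without homology. The recently announced proof of Bloch's conjecture \cite{OAI} concerns surfaces with $p_g=0$ and is not used here.\medskip

The proof runs as follows. In \cite{V}, the transcendental part of $(X,p_2)$ is imported from the base of the fibration. Without a base, we show in Section \ref{S1} that $\h(X)$ is a direct summand of a sum of twisted motives of surfaces. Section \ref{S2} shows that morphisms between such motives never lower weights, and Section \ref{S3} deduces the decomposition. In Section \ref{S4} we use the fact that every cycle on the generic linear section comes from $X$. This gives a right inverse to $\lambda_i$, which is enough because $\lambda_i$ is symmetric. Murre's conjectures are checked in Section \ref{S5}, and Theorem \ref{T3} is proved in Section \ref{S6}. Section \ref{S7} deals with fibrations.

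\paragraph{Notations.} Motives are covariant, as in \cite{V}. Thus
\[
\Hom(\h(Y)(m),\h(Y')(n))=\CH_{\dim Y+m-n}(Y\times Y'),\qquad \CH_l(M)=\Hom(\mathbf 1(l),M),
\]
and $\h(X)^\vee=\h(X)(-d)$. A morphism and its twists have the same name, and ${}^t\phi$ is the dual of $\phi$ up to twist. We have ${}^tL=L$. Homology is $\ell$-adic, or Betti if $k\subset\mathbf C$; we omit Tate twists and write $H_i(X)=H^{2d-i}(X)$. Varieties need not be connected.

Extension of the base field is injective on Chow groups, and every cycle is defined over a finitely generated extension. Hence a Chow group of a $k$-scheme that vanishes over $\Omega$ vanishes over every extension of $k$. Passing to the perfect closure does not change Chow groups. Since relative Frobenius induces an isomorphism of motives, it does not change the motives of varieties of a given dimension either. We therefore assume in the proofs that $k$ is perfect, so that projective varieties have smooth projective alterations \cite{dJ}.

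\section{Cycles with small support}\label{S1}

For integers $a$ and $b$, let $\M[a,b]$ be the class of direct summands of motives $\h(Y)(a)$, with $Y$ smooth projective of dimension at most $b-a$. It is reduced to $0$ if $b<a$. Taking products with projective spaces shows that $Y$ can be taken of pure dimension $b-a$, and that $\M[a,b]$ grows with the interval $[a,b]$. Duality sends $\M[a,b]$ to $\M[-b,-a]$, and intervals add under tensor product.

A motive is \emph{small} if it is a direct summand of a finite sum of motives $\h(S)(j)$ with $\dim S\le2$. The morphisms that factor through a small motive form an ideal, which is stable under transposition. We write $\equiv$ for congruence modulo this ideal.

\begin{lemma}\label{overlap}
Any morphism from an object of $\M[a',b]$ to an object of $\M[a,b']$ factors through an object of $\M[a,b]$.
\end{lemma}
\begin{proof}
A morphism $\h(Y)(b-\dim Y)\to\h(Y')(a)$ is a cycle of dimension $b-a$ on $Y\times Y'$. It is a linear combination of classes $(u,v)_*[W]=\Gamma_v\circ{}^t\Gamma_u$, with $W$ smooth projective of dimension $b-a$. Each of these factors through $\h(W)(a)$.
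\end{proof}

The next lemma is a form of the argument of Bloch and Srinivas \cite{BS}.

\begin{lemma}\label{lift}
Let $\phi:N\to M$ be surjective on $\CH_l$ over every finitely generated extension of $k$. Any morphism $\psi:E\to M$ with $E\in\M[l,b]$ can be written as $\psi=\phi\sigma+\rho$, where $\sigma\in\Hom(E,N)$ and $\rho$ factors through $\M[l+1,b]$.
\end{lemma}
\begin{proof}
We may assume that $E=\h(Y)(l)$ with $Y$ connected. Restriction to the generic point of $Y$ gives a surjection $\Hom(E,M)\to\CH_l(M_{k(Y)})$, natural in $M$. We can therefore choose $\sigma$ so that $\rho=\psi-\phi\sigma$ lies in its kernel. By localisation, $\rho$ is supported over a divisor $D\subset Y$. If $\widetilde D$ is an alteration of $D$, then $\rho$ factors through $\h(\widetilde D)(l+1)$.
\end{proof}

\begin{lemma}\label{support}
\emph{(i)} If $\CH_l(X)$ has niveau $\le r$, there is a morphism $g:N\to\h(X)$ over $k$, with $N\in\M[0,l+r]$, that is surjective on $\CH_l$ over every extension of $k$.

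\emph{(ii)} If $N$ is small and $\psi:N\to\h(X)$ is a morphism, then $\psi_*\CH_l(N_\Omega)$ is supported on a closed subset of dimension at most $l+2$.
\end{lemma}
\begin{proof}
(i) A support for $\CH_l(X_\Omega)$ is defined over the function field of a smooth $k$-variety $B$. After shrinking $B$, it spreads to a closed subset $\mathcal Z\subset X\times B$ with fibres of dimension at most $l+r$. Fix $b\in B(\bar k)$. For $z\in\CH_l(X_\Omega)$, the class $z\times B$ vanishes on the generic fibres of $(X\times B\setminus\mathcal Z)_\Omega\to B_\Omega$. By successive specialisations \cite[\S20.3]{Fulton}, it vanishes on the fibre over $b$. Let $Z$ be the image of $\mathcal Z_b$ in $X$. Then $\CH_l$ of $X\setminus Z$ vanishes over $\Omega$, hence over every extension of $k$. Take for $N$ the motive of an alteration of $Z$.

(ii) We may assume that $N=\h(S)(j)$ with $S$ a surface. If $j>l$, then $\CH_l(N_\Omega)=0$. Otherwise $\psi$ is a cycle of dimension at most $l+2$ on $S\times X$, and we project its support to $X$.
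\end{proof}

\begin{proposition}\label{factor}
If $\CH_l(X)$ has niveau $\le2$ for all $l<a$, then $\Delta_X\equiv\kappa$ for some $\kappa$ that factors through $\M[a,d-a]$.
\end{proposition}
\begin{proof}
We first decompose the diagonal as Paranjape \cite{Par} and Laterveer \cite{Lat} do:
\[
\Delta_X=\gamma_0+\dots+\gamma_a .
\]
Here every $\gamma_l$ factors through $\M[l,d]$, and $\gamma_l$ also factors through $\M[0,l+2]$ if $l<a$. To construct this, suppose that the remainder after $l$ steps is $\psi\chi$, with $\chi:\h(X)\to E$ and $E\in\M[l,d]$. Lemmas \ref{lift} and \ref{support}(i) give $\psi=g\sigma+\rho$. We put $\gamma_l=g\sigma\chi$, and $\rho\chi$ is the next remainder.

Let $l<a$ and $m\ge l$. By Lemma \ref{overlap}, the composite $\gamma_m\gamma_l$ factors through $\M[m,l+2]$, whose objects are small. Hence
\[
\gamma_l=\Delta_X\gamma_l\equiv\sum_{m<l}\gamma_m\gamma_l .
\]
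By induction, $\gamma_l\equiv0$ for all $l<a$. Thus $\Delta_X\equiv\gamma_a$, and so $\Delta_X\equiv\gamma_a\,{}^t\gamma_a$. As ${}^t\gamma_a$ factors through $\M[0,d-a]$, Lemma \ref{overlap} shows that $\kappa=\gamma_a\,{}^t\gamma_a$ factors through $\M[a,d-a]$.
\end{proof}

\section{Direct summands of motives of surfaces}\label{S2}

Let $\cP_w$ be the class of motives whose homology vanishes outside degree $w$ and which lie in $\M[i-1,i+1]$ if $w=2i$, or in $\M[i,i+1]$ if $w=2i+1$. We have $\cP_w^\vee=\cP_{-w}$ and $\cP_w(1)=\cP_{w+2}$.

We use Murre's theorem \cite{Murre,Scholl} in the following form. If $Y$ is smooth projective of pure dimension $n\ge2$, then
\begin{equation}\label{murre}
\h(Y)=\h_0(Y)\oplus\h_1(Y)\oplus R\oplus\h_{2n-1}(Y)\oplus\h_{2n}(Y),
\end{equation}
where $\h_w(Y)\in\cP_w$ and the homology of $R$ lies in degrees $2,\dots,2n-2$. In particular, the motive of a variety of dimension at most $2$ is a sum of objects of the classes $\cP_w$.

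\begin{lemma}\label{top}
Let $M\in\M[a,b]$ and $l\ge b-1$. If $H_i(M)=0$ for all $i\ge2l$, then $\CH_l(M_\Omega)=0$.
\end{lemma}
\begin{proof}
This is the argument of \cite[Proposition 6.1]{V}. Write $M=(Y,p)(a)$ with $Y$ of pure dimension $b-a$, so that $\CH_l(M_\Omega)=p_*\CH^{b-l}(Y_\Omega)$. If $l\ge b$, this group injects into cohomology. If $l=b-1$, then $p$ kills $H^1(Y)$ and $H^2(Y)$. It therefore acts as zero on the Picard variety and on the N\'eron--Severi group, so $p=p^2$ kills $\CH^1(Y_\Omega)$.
\end{proof}

\begin{lemma}\label{weights}
\emph{(i)} We have $\Hom(\cP_w,\cP_{w'})=0$ for $w>w'$.

\emph{(ii)} Let $R\in\M[a,b]$ have homology only in degrees $2a+2,\dots,2b-2$. Then $\Hom(\cP_w,R)=0$ for $w\ge2b-1$, and $\Hom(R,\cP_w)=0$ for $w\le2a+1$.
\end{lemma}
\begin{proof}
Let $P\in\cP_w$ and $P'\in\cP_{w'}$. The interval defining $\cP_w$ is contained in $[w/2-1,w/2+1]$. So $P^\vee\otimes P'$ lies in some $\M[u,v]$ with $v\le(w'-w)/2+2<2$, and its homology is in negative degree. Lemma \ref{top} gives $\Hom(P,P')=\CH_0(P^\vee\otimes P')=0$. The same argument applies to $P^\vee\otimes R$ when $w\ge2b-1$, since then $b-w/2+1<2$. The last assertion follows by duality.
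\end{proof}

\begin{lemma}\label{structure}
Every $P\in\cP_w$ splits as $P^\alg\oplus P^\tr$, with the following properties.

\emph{(i)} The objects $P^\alg$ form a semisimple abelian category on which homology is faithful, and hence detects isomorphisms.

\emph{(ii)} If $w$ is odd, then $P^\tr=0$. If $w=2i$, then $P^\alg(-i)$ is an Artin motive, and for all $a,b$ we have
\[
\Hom(\M[i,b],P^\tr)=0=\Hom(P^\tr,\M[a,i]).
\]

\emph{(iii)} The splitting is compatible with morphisms in $\cP_w$, with twists and with duality.
\end{lemma}
\begin{proof}
After twisting, $w=1$ or $2$, and $P$ is a summand of $\h(Y)$ with $\dim Y=w$. By Lemma \ref{weights}(i), any composite $P\to\h_j(Y)\to P$ with $j\ne w$ is zero. Hence $P$ is a summand of $\h_w(Y)$. For $w=1$, such summands form the category of abelian varieties up to isogeny \cite{Scholl}.

For $w=2$, Kahn, Murre and Pedrini \cite[\S7.2]{KMP} give a self-dual splitting $\h_2(Y)=A(1)\oplus t_2(Y)$. Here $A$ is an Artin motive, and the projector of $t_2(Y)$ kills $\CH^0$ and $\CH^1$ of $Y$ over every field. We claim that $\Hom(\h(W)(1),t_2(Y))=0$ for all $W$. We may assume that $k$ is algebraically closed and that $W$ is connected. Such a morphism is a divisor class on $W\times Y$ fixed by the projector. It vanishes over the generic point of $W$, so it comes from $\CH^1(W)\otimes\CH^0(Y)$, which the projector kills. This proves the claim, and duality gives the other vanishing in (ii).

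In particular, there are no non-zero morphisms in either direction between motives of the forms $A(1)$ and $t_2(Y)$. The idempotent defining $P$ is therefore diagonal, and all the assertions follow.
\end{proof}

A Chow--K\"unneth decomposition is thus special exactly when $(X,p_w)\in\cP_w$ for all $w$. Lemmas \ref{weights} and \ref{structure} and a dimension count show that, for $P\in\cP_w$ and any extension $K/k$,
\begin{equation}\label{chow}
\CH_l(P_K)=\begin{cases}
\CH_l(P^\alg_K)&\text{if } w=2l\text{ or }2l+1,\\
\CH_l(P^\tr_K)&\text{if } w=2l+2,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Since $\h(X)\in\M[0,d]$, Lemma \ref{structure}(ii) also gives, for $P\in\cP_w$,
\begin{equation}\label{ends}
P^\tr=0\quad\text{if $P$ is a summand of $\h(X)$ and $w\le0$ or $w\ge2d$.}
\end{equation}

\section{Construction of a self-dual decomposition}\label{S3}

We need two formal lemmas. The first is attributed to Gorchinskiy in \cite[Lemma 3.1]{V}. The second replaces the Gram--Schmidt process of that paper by a square root.

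\begin{lemma}\label{triangular}
Let $N=\bigoplus N_w$ be a finite sum with $\Hom(N_w,N_{w'})=0$ for $w>w'$. Every direct summand of $N$ is isomorphic to a sum of direct summands of the $N_w$.
\end{lemma}
\begin{proof}
The diagonal part $e_0$ of an idempotent $e\in\End(N)$ is an idempotent. The unipotent element $u=ee_0+(1-e)(1-e_0)$ satisfies $ue_0=eu$.
\end{proof}

\begin{lemma}\label{root}
Let $e=\sum_w\pi_w$ be a finite sum of orthogonal idempotents of $\h(X)$, with ${}^te=e$. Suppose that $(X,\pi_w)$ and $(X,{}^t\pi_{2d-w})$ belong to a class $\cC_w$, where $\Hom(\cC_w,\cC_{w'})=0$ for $w>w'$. Put $J=\sum_{w<w'}\pi_{w'}\End(\h(X))\pi_w$. There is an automorphism $v\in e+J$ of $(X,e)$ such that the idempotents $p_w=v\pi_wv^{-1}$ satisfy ${}^tp_w=p_{2d-w}$.
\end{lemma}
\begin{proof}
Put $\pi'_w={}^t\pi_{2d-w}$ and $u=\sum_w\pi'_w\pi_w$. Then ${}^tu=u$ and $u\pi_w=\pi'_wu$. Since $\pi_w\pi'_j\pi_w=0$ for $j\ne w$, we have $\pi_wu\pi_w=\pi_w$. Hence $u\in e+J$. As $J$ is nilpotent, the binomial series defines $v=u^{1/2}\in e+J$, and ${}^tv=v$. Finally,
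\[
{}^tp_{2d-w}=v^{-1}\pi'_wv=v^{-1}u\pi_wu^{-1}v=p_w.\qedhere
\]
\end{proof}

\begin{proposition}\label{dec}
Let $0\le2a<d$, and suppose that $\CH_l(X)$ has niveau $\le2$ for $l<a$. Put
\[
I=\{0,\dots,2a+1\}\cup\{d\}\cup\{2d-2a-1,\dots,2d\}.
\]
There are orthogonal idempotents $(p_w)_{w\in I}$, with sum $\Delta_X$ and with ${}^tp_w=p_{2d-w}$, whose images $M_w$ satisfy
\[
M_w\in\cP_w\ \ (w\ne d),\qquad M_d\in\M[a,d-a],\qquad \Hom(\cP_w,M_d)=0\ \ (w\in I,\ w>d).
\]
For $w\ne d$ we have $H_*(M_w)=H_w(X)$. If $d\le2a+2$, this is a special Chow--K\"unneth decomposition.
\end{proposition}
\begin{proof}
Put $\cC_w=\cP_w$ for all integers $w\le2a+1$ and $w\ge2d-2a-1$. If $d\ge2a+2$, let $\cC_d$ consist of the objects of $\M[a,d-a]$ with homology only in degrees $2a+2,\dots,2d-2a-2$. This class contains $\cP_w$ for each of these degrees $w$. We have $\cC_w^\vee(d)=\cC_{2d-w}$, and Lemma \ref{weights} gives $\Hom(\cC_w,\cC_{w'})=0$ for $w>w'$.

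By Proposition \ref{factor}, $\h(X)$ is a summand of $N\oplus\h(Y)(a)$, with $N$ small and $Y$ of pure dimension $d-2a$. By \eqref{murre} and Lemma \ref{triangular}, we get $\h(X)=\bigoplus M_w$ with $M_w\in\cC_w$. For $w\notin[0,2d]$ the motive $M_w$ has no homology, so it vanishes by \eqref{ends} and Lemma \ref{structure}(i). Lemma \ref{root} makes the decomposition self-dual. If $d\le2a+2$, then $\cC_d=\cP_d$.
\end{proof}

\section{Linear sections and the motivic Lefschetz conjecture}\label{S4}

The following lemma uses the universal family of linear sections, a device familiar from the work of Voisin \cite{Voisin}.

\begin{lemma}\label{generic}
Assume $(\star_l)$ and put $c=d-2l-2$. Let $g:\h(\widetilde Z)\to\h(X)$ be induced by an alteration of $Z$. Then
\[
(L^c,g):\h(X)(-c)\oplus\h(\widetilde Z)\longrightarrow\h(X)
\]
is surjective on $\CH_l$ over every extension $K$ of $k$.
\end{lemma}
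\begin{proof}
Let $U=(X\setminus Z)_K$, and let $G$ be the affine space of $c$-tuples of linear forms. The incidence variety in $U\times G$ is a vector bundle over $U$. Let $\iota:H_\eta\hookrightarrow U_{K(G)}$ be its generic fibre over $G$. By homotopy invariance and localisation, the pull-back $\CH^*(U)\to\CH^*(H_\eta)$ is surjective.

Condition $(\star_l)$ gives $\CH_l(U_{K(G)}\setminus H_\eta)=0$, because $\Omega$ is a universal domain over $k(G)$. For $z\in\CH_l(U)$, there is therefore $y\in\CH_{l+c}(U)$ with
\[
z_{K(G)}=\iota_*\iota^*y_{K(G)}=(L^cy)_{K(G)}.
\]
Hence $z=L^cy$. The localisation sequence for $Z\subset X$ finishes the proof.
\end{proof}

\begin{proposition}\label{lef}
Let $0\le2a<d$, and assume $(\star_l)$ for $l<a$. Then $\CH_l(X)$ has niveau $\le2$ for $l<a$. For the idempotents of Proposition \ref{dec}, the map $\lambda_i$ is an isomorphism whenever $i\le2a+1$ and $i<d$.
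\end{proposition}
\begin{proof}
We prove the first assertion by induction on $l$. Put $c=d-2l-2$. By Proposition \ref{factor}, we have $\Delta_X\equiv\kappa$, where $\kappa$ factors through $\M[l,d-l]$. The composite $\kappa L^c\kappa:\h(X)(-c)\to\h(X)$ passes through a morphism from $\M[l-c,l+2]$ to $\M[l,d-l]$. By Lemma \ref{overlap}, it factors through $\M[l,l+2]$. Thus $L^c\equiv0$. Lemmas \ref{support}(ii) and \ref{generic} now show that $\CH_l(X)$ has niveau $\le2$.

The map $\lambda_i$ is a morphism in $\cP_i$, so it splits as $\lambda_i^\alg\oplus\lambda_i^\tr$. It is bijective on homology by the hard Lefschetz theorem \cite{Deligne}. Hence $\lambda_i^\alg$ is an isomorphism. By Lemma \ref{structure}(ii) and \eqref{ends}, it remains to treat $\lambda_i^\tr$ for $i=2l+2$ with $0\le l<a$.

Put $T=M_i^\tr\in\M[l,l+2]$. Let $s:T\to\h(X)$ and $r:\h(X)\to T$ be the inclusion and the projection. Lemmas \ref{lift} and \ref{generic} give
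\begin{equation}\label{key}
s=L^c\sigma+g\tau+\rho ,
\end{equation}
with $\sigma:T(c)\to\h(X)$, with $\tau:T\to\h(\widetilde Z)$, and with $\rho$ factoring through $\M[l+1,l+2]$. Since $\h(\widetilde Z)\in\M[0,l+1]$, Lemma \ref{structure}(ii) gives $\tau=0$ and $r\rho=0$. Therefore
\[
\id_T=rL^c\sigma=\sum_{w\in I}rL^cp_w\sigma .
\]
Now $T(c)\in\cP_{2d-i}$, so $p_w\sigma=0$ for $w<2d-i$. For $w>2d-i$, we have $M_w(-c)\in\cP_{w-2c}$ with $w-2c>i$, so $rL^cp_w=0$. Only the term $w=2d-i$ survives, and it provides a right inverse to $\lambda_i^\tr$.

The decomposition is self-dual and ${}^tL=L$, so $\lambda_i^\tr$ equals its transpose. The transpose of the right inverse is then a left inverse.
\end{proof}

Here is the converse, together with a variant needed in Section \ref{S7}.

\begin{proposition}\label{converse}
Let $K$ be any extension of $k$.

\emph{(i)} If a special decomposition of $X$ satisfies the motivic Lefschetz conjecture, then $\CH_l(X_K)=L^{d-2l-2}\CH^{l+2}(X_K)$ whenever $2l+2<d$.

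\emph{(ii)} If $\CH_l(X)$ has niveau $\le1$ whenever $2l+1<d$, then $\CH_l(X_K)=L^{d-2l-1}\CH^{l+1}(X_K)$ for all these $l$.
\end{proposition}
\begin{proof}
(i) Write $M_w=(X,p_w)$. By \eqref{chow}, we have $\CH_l(X_K)=V_0\oplus V_1\oplus V_2$, where $V_\nu=\CH_l((M_{2l+\nu})_K)$. Let $z\in V_\nu$ and put $y=\lambda_{2l+\nu}^{-1}z$. By Lemma \ref{weights}(i),
\[
L^{d-2l-\nu}y-z\in\bigoplus_{\mu>\nu}V_\mu .
\]
Descending induction on $\nu$ shows that each $V_\nu$ lies in the image of $L^{d-2l-2}$.

(ii) By the proof of Lemma \ref{support}(i), the supports can be chosen over $k$, so $(\star_l)$ holds whenever $2l+2<d$. Propositions \ref{dec} and \ref{lef}, with $a=\lfloor(d-1)/2\rfloor$, give a decomposition as in (i). For $2l+1<d$ and $T=M_{2l+2}^\tr$, Lemmas \ref{lift} and \ref{support}(i) give \eqref{key} without its first term. Hence $\id_T=0$ and $V_2=0$. The induction in (i) then gives the exponent $d-2l-1$.
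\end{proof}

\section{Murre's conjectures}\label{S5}

\begin{proposition}\label{BD}
Let $\h(X)=\bigoplus M_w$ be a Chow--K\"unneth decomposition with $M_w\in\cP_w$ for $w\ne d$. Suppose either that $M_d\in\cP_d$, or that $d=2a+3$ and $M_d\in\M[a,a+3]$. Then \emph{(B)} and \emph{(D)} hold over every extension of $k$.
\end{proposition}
\begin{proof}
If $M_w\in\cP_w$, then \eqref{chow} shows that $\CH_l(M_w)=0$ unless $2l\le w\le2l+2$. Within this range, $w>d+l$ forces $l=d-1$ and $w=2d$. That case is covered by \eqref{chow} and \eqref{ends}. Under the second hypothesis on $M_d$, Lemma \ref{top} gives $\CH_l(M_d)=0$ for $2l>d$. This proves (B).

The projector $p_{2l}$ does not change the homology class of an $l$-cycle. Its image $\CH_l(M_{2l}^\alg)$ injects into homology, because $M_{2l}^\alg(-l)$ is an Artin motive. This proves (D).
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
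Put $a=\lfloor(d-1)/2\rfloor$. Then $2a<d\le2a+2$, and $l<a$ means $2l+2<d$. If the niveau condition holds, Propositions \ref{dec} and \ref{BD} give a special self-dual Murre decomposition. Conversely, a special decomposition makes $\h(X)$ small, and Lemma \ref{support}(ii) bounds the niveau. This proves (a).

In (b), Proposition \ref{converse}(i) gives (1) $\Rightarrow$ (2). A multiple of $L^c$ is supported on any linear section of codimension $c$, so (2) implies (3) with $Z=\emptyset$. Proposition \ref{lef} gives (3) $\Rightarrow$ (1) for the self-dual decomposition. Theorem \ref{T1} is the case $a=1$.
\end{proof}

The first assertion below extends to any characteristic the independence statement of \cite[Proposition 6.4]{V}.

\begin{proposition}\label{C}
Suppose that $X$ has a special Chow--K\"unneth decomposition. All special decompositions induce the same filtration on $\CH_*(X_\Omega)$. All Chow--K\"unneth decompositions of $X$ do so if and only if $\h(X)$ has no non-zero direct summand with zero homology.
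\end{proposition}
\begin{proof}
By Lemma \ref{weights}(i), the subobjects $\bigoplus_{w\ge n}M_w$ of $\h(X)$ are the same for two special decompositions. They determine the filtration.

Let $(\pi_i)$ be any Chow--K\"unneth decomposition. Lemma \ref{triangular} gives $(X,\pi_i)\simeq\bigoplus_wN_w$ with $N_w\in\cP_w$, and $N_w$ has no homology for $w\ne i$. If summands without homology vanish, then $(\pi_i)$ is special.

Otherwise, the same lemma shows that some $M_w$ has a non-zero summand $T$ without homology. Then $T=T^\tr$, and $w=2l+2$ with $l\ge0$. If $\CH_l(T_\Omega)$ were zero, Lemma \ref{lift} with $N=0$ and Lemma \ref{structure}(ii) would give $\id_T=0$. So moving $T$ from $M_{2l+2}$ to $M_{2l+1}$ changes $F^2\CH_l(X_\Omega)$.
\end{proof}

\section{Larger middle motives, and fivefolds}\label{S6}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $p_w$ and $M_w$, for $w\in I$, be given by Propositions \ref{dec} and \ref{lef}.\medskip

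\emph{Step 1.} For each $i<d$, we construct $E_i\in\cP_{2d-i}$ and $\phi_i:E_i\to\h(X)$ such that $\phi_i$ maps $H_*(E_i)$ isomorphically onto $H_{2d-i}(X)$ and
\[
b_i={}^t\phi_iL^{d-i}\phi_i:\ E_i(i-d)\longrightarrow E_i^\vee(d)
\]
is an isomorphism. For $i\le2a+1$, the inclusion of $M_{2d-i}$ will do.

Let $i\ge2a+2$. By hypothesis, there are $P=P^\alg\in\cP_{2d-i}$ and $\psi:P\to\h(X)$ such that
\[
\phi=(L\phi_{i-2},\psi):\ E=E_{i-2}(-1)\oplus P\longrightarrow\h(X)
\]
has image $H_{2d-i}(X)$ in homology. Put $b={}^t\phi L^{d-i}\phi$. Then $b^\tr=b_{i-2}^\tr$ is an isomorphism. By Poincar\'e duality and hard Lefschetz, $\phi$ and $b$ have the same kernel in homology. This kernel is $H_*(\ker b^\alg)$. Choose a complement $E'$ of $\ker b^\alg$ in $E^\alg$, and let $\phi_i$ be the restriction of $\phi$ to $E_i=E^\tr\oplus E'$. Then $\phi_i$ has the required effect on homology. So $b_i^\alg$ is bijective on homology, and $b_i$ is an isomorphism.\medskip

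\emph{Step 2.} For $0\le w\le 2d$ with $w\ne d$, define $N_w\in\cP_w$ and $\Phi_w:N_w\to\h(X)$ as follows. If $w\in I$, take the inclusion of $M_w$. For $2a+2\le i<d$, take
\[
(N_{2d-i},\Phi_{2d-i})=(E_i,\phi_i),\qquad (N_i,\Phi_i)=(E_i(i-d),L^{d-i}\phi_i).
\]
Let $\Phi:N=\bigoplus N_w\to\h(X)$ be their sum. By Lemma \ref{weights}(i), the morphism $Q={}^t\Phi\,\Phi:N\to N^\vee(d)$ is triangular. Its diagonal entries ${}^t\Phi_{2d-w}\Phi_w$ are identities or maps $b_i$, so $Q$ is invertible. Hence $e=\Phi\,Q^{-1}\,{}^t\Phi$ is a symmetric idempotent, and $\Phi$ identifies $N$ with $(X,e)$.

Lemma \ref{root} gives a self-dual decomposition $e=\sum_{w\ne d}q_w$, in which $v\Phi_w$ identifies $N_w$ with $(X,q_w)$. Together with $q_d=\Delta_X-e$, these idempotents form a self-dual Chow--K\"unneth decomposition.\medskip

\emph{Step 3.} Fix $i<d$ and put $j=v\phi_i$. Through $j$ and ${}^tj$, the map $q_iL^{d-i}q_{2d-i}$ is identified with ${}^tjL^{d-i}j$. We have $j=\phi_i+\sum_{w>2d-i}\Phi_w\alpha_w$ for some morphisms $\alpha_w$. By Lemma \ref{weights}(i), ${}^t\Phi_{w'}L^{d-i}\Phi_w$ vanishes when $w+w'>2(2d-i)$. Therefore ${}^tjL^{d-i}j=b_i$, and the motivic Lefschetz conjecture holds.

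Finally, $e\Phi=\Phi$ gives $q_dp_w=0$ for $w\in I\setminus\{d\}$. Thus $q_d=q_dp_d$, and $(X,q_d)$ is a summand of $M_d\in\M[a,d-a]$. If $d\le2a+3$, Proposition \ref{BD} applies.
\end{proof}

\begin{corollary}\label{five}
Let $X$ be a complex fivefold satisfying $(\star_0)$, with $h^{3,1}(X)=h^{2,0}(X)$. Then $X$ has a self-dual Murre decomposition satisfying the motivic Lefschetz conjecture.
\end{corollary}
\begin{proof}
Apply Propositions \ref{dec} and \ref{lef} with $a=1$. Since $M_5\in\M[1,4]$, correspondences exhibit $H^4(X)$ as a summand of a Tate twist of $H^2(Y)$ for a threefold $Y$. So $h^{4,0}(X)=0$, and Hodge classes in $H^4(X)$ are algebraic by the Lefschetz $(1,1)$-theorem. The equality $h^{3,1}=h^{2,0}$ now says that the primitive part of $H^4(X)$ is of type $(2,2)$. Theorem \ref{T3} applies with $a=1$.
\end{proof}

\begin{remark}\label{sharp}
Let $Y$ be any smooth connected projective complex threefold. It is birational to a subvariety of $\mathbf P^5$. By resolution of singularities, there is a sequence of smooth blow-ups $W\to\mathbf P^5$ such that the strict transform $Y'$ is smooth and maps onto $Y$. The blow-up $X$ of $W$ along $Y'$ is a rational fivefold, so it satisfies $(\star_0)$. Moreover $\h(Y)(1)$ is a summand of $\h(X)$. A Chow--K\"unneth decomposition for $X$ would therefore make the K\"unneth projectors of $Y$ algebraic.
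\end{remark}

\section{Application to fibrations}\label{S7}

In this section $X$ is geometrically connected and $d\ge3$. For zero-cycles, only the general fibre matters.

\begin{proposition}\label{star0}
Suppose that a dense open subset $V\subset X_\Omega$ has a dominant morphism $f$ to a variety $S$ of dimension at most $2$. Suppose that any two points of a general fibre of $f$ have the same class in $\CH_0(X_\Omega)$. Then $(\star_0)$ holds with $Z=\emptyset$.
\end{proposition}
\begin{proof}
We argue as in \cite[Theorem 1.3]{V}. The non-empty fibres of $f$ have dimension at least $d-2$. So $H\cap V$ dominates $S$ for a general two-dimensional linear section $H$. Every point of some dense open subset of $X_\Omega$ then has the class of a point of $H$. By the moving lemma, these points span $\CH_0(X_\Omega)$.
\end{proof}

Together with Theorem \ref{T1}, this recovers \cite[Theorem 1]{V} and extends it to rational fibrations. Together with Corollary \ref{five}, it gives the statement on fivefolds announced in the introduction. We end with a result in arbitrary dimension.

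\begin{proposition}\label{fib}
Let $f:X\to S$ be a surjective morphism to a projective variety, and let $j$ range over the integers with $2j+2<d$. Assume one of the following.
\begin{itemize}
\item[\emph{(i)}] The base $S$ is a smooth curve, $f$ is generically smooth, and every closed fibre of $f_\Omega$ has $\CH_j$ of niveau $\le1$.
\item[\emph{(ii)}] The base $S$ is a surface, all but finitely many closed fibres of $f_\Omega$ have $\CH_j=\mathbf Q$, and the others have $\CH_j$ of niveau $\le1$.
\end{itemize}
Then $X$ has a self-dual Murre decomposition satisfying the motivic Lefschetz conjecture.
\end{proposition}
\begin{proof}
Condition (2) of Theorem \ref{T2} depends only on $X_\Omega$. It therefore suffices to check (3) after a finitely generated extension of $k$. Fix $l$ with $c=d-2l-2>0$. Call a closed fibre \emph{bad} if it is singular in case (i), or is one of the finitely many exceptions in case (ii). Choose $Z$ of dimension at most $l+1$ supporting $\CH_l$ of every bad fibre. We may assume that $Z$ is defined over $k$.

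Let $H$ be a generic linear section of codimension $c$. By localisation over $S_\Omega$, it is enough to show that $\CH_{l-n}(X_s)$ is supported on $H_s\cup Z_s$ for every point $s\in S_\Omega$, where $n$ is the dimension of the closure of $s$. This is clear for the bad fibres.

In case (i), the other fibres are smooth of dimension $d-1$. The generic fibre also satisfies the niveau hypothesis, because the fibre over a $k$-generic point of $S(\Omega)$ is a base change of $X_{k(S)}$. Proposition \ref{converse}(ii) shows that $\CH_{l-n}(X_s)$ lies in the image of $L^{c+2n}$. It is therefore supported on $H_s$.

In case (ii), every fibre that is not bad has $\dim_{\mathbf Q}\CH_{l-n}(X_s)\le1$. For a non-closed point $s$, this follows by comparison with a closed point of $\overline{\{s\}}$ that is generic over a field of definition and whose fibre is not bad. Now $\dim H_s\ge d-2-c=2l$. If $l\ge n$, then $H_s$ contains a subvariety of dimension $l-n$. Its class has positive degree, so it spans $\CH_{l-n}(X_s)$.
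\end{proof}

\end{document}
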